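\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\QQ{\mathcal{Q}}
\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\GG{\mathcal{G}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\One{\mathbf{1}}
\def\init{\mathrm{in}}
\def\Div{\operatorname{div}}
\def\Uh{\widehat U}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Acoustic Limit beyond the Square Root Scaling]
{The Acoustic Limit for the Boltzmann Equation\\ beyond the Square Root Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the acoustic limit for DiPerna-Lions solutions of the Boltzmann equation with fluctuations of size $\eps^m$ for every $m>\frac14$, where $\eps$ is the Knudsen number. For general initial data this limit was known only for $m\geq\frac12$. The data need no regularity beyond the natural relative entropy bound. The result covers hard spheres and hard cutoff potentials in every dimension $D\geq2$, in periodic or bounded domains. The proof replaces the energy balance by a transport equation for a truncated specific entropy, computed from a local Maxwellian that is built out of the solution. The formally optimal range $m>0$ remains open.
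\end{abstract}

\maketitle

\section{Introduction}

This paper derives the acoustic system from DiPerna-Lions solutions of the Boltzmann equation. Let $D\geq2$ and let $\Omega$ be the torus $\mathbb T^D$ or a smooth bounded domain of $\R^D$. Small disturbances $(\rho,u,\theta)$ of the density, velocity, and temperature of a gas at rest obey
\begin{equation}\label{acoustic}
\begin{aligned}
 \partial_t\rho+\nabla_x\cdot u&=0\,, &\qquad \rho(0)&=\rho^\init\,,\\
 \partial_tu+\nabla_x(\rho+\theta)&=0\,, & u(0)&=u^\init\,,\\
 \tfrac D2\partial_t\theta+\nabla_x\cdot u&=0\,, & \theta(0)&=\theta^\init\,.
\end{aligned}
\end{equation}
If $\Omega$ has a boundary with normal $\mathrm n$, one adds the condition
\begin{equation}\label{bc}
 u\cdot\mathrm n=0\quad\text{on }\partial\Omega\,.
\end{equation}
Given the first equation of \eqref{acoustic}, the third is equivalent to
\begin{equation}\label{mode}
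 \partial_t\big(\tfrac D2\theta-\rho\big)=0\,,
\end{equation}
which says that the linearized specific entropy is stationary. Most of our work goes into this identity.

At the kinetic level the gas has a density $F_\eps(t,x,v)\geq0$ that solves
\begin{equation}\label{BE}
 \partial_tF_\eps+v\cdot\nabla_xF_\eps=\frac1\eps\,\QQ(F_\eps,F_\eps)\,,\qquad F_\eps(0)=F_\eps^\init\,,
\end{equation}
where $\eps$ is the Knudsen number and $\QQ$ is the collision operator. We write
\begin{equation}\label{fluct}
 F_\eps=M(1+\delta_\eps g_\eps)\,,\qquad M(v)=(2\pi)^{-D/2}e^{-|v|^2/2}\,,
\end{equation}
and set $\<\xi\>=\int\xi M\,dv$. Formally, whenever $\delta_\eps\to0$ the fluctuations $g_\eps$ converge to
\begin{equation}\label{infmax}
 g=\rho+v\cdot u+\big(\tfrac12|v|^2-\tfrac D2\big)\theta\,,
\end{equation}
with $(\rho,u,\theta)$ a solution of \eqref{acoustic}.

Bardos, Golse, and Levermore \cite{BGL93} proposed to justify such limits for the global solutions of DiPerna and Lions \cite{DL}, using only the entropy inequality. These solutions are not known to conserve energy locally, and their energy flux is not known to be defined. Every proof of the acoustic limit in this setting has therefore restricted the size of $\delta_\eps$. The first one \cite{BGL00} treated bounded kernels and required $\delta_\eps|\log\delta_\eps|=o(\eps)$. Golse and Levermore \cite{GL} reached $\delta_\eps=\eps^m$ with $m>\frac12$. Jiang, Levermore, and Masmoudi \cite{JLM} obtained the endpoint
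\begin{equation}\label{old}
 \delta_\eps=O(\eps^{1/2})\,,
\end{equation}
and included soft potentials and boundaries. For classical solutions with smooth data, Guo, Jang, and Jiang \cite{GJJ} reached the optimal scaling; they record the range $m<\frac12$ for DiPerna-Lions solutions as open. To our knowledge \eqref{old} has remained the best scaling for general data. See the survey \cite{Go}, and the recent work \cite{Sa}, where the same threshold appears for the Fermi-Dirac gas.

The threshold comes from the conservation defect that is created when the equation is renormalized around $M$. The renormalization acts on a set of measure $O(\delta_\eps^2)$, and the dissipation bound makes the collision term $O(\delta_\eps/\sqrt\eps)$ in $L^2$. The defect is thus $O(\delta_\eps^2/\sqrt\eps)$, and it has to be $o(\delta_\eps)$.

Here we prove the acoustic limit under the scaling
\begin{equation}\label{new}
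 \delta_\eps=o\big(\eps^{1/4}|\log\eps|^{-N}\big)\,,
\end{equation}
where $N$ depends only on $D$. The conservation laws of mass and momentum pass to the limit for any $\delta_\eps\to0$, thanks to the defect measure of Lions and Masmoudi \cite{LiM}. The issue is \eqref{mode}. We still discard the region where the gas is far from $M$, and the flux into that region is still bounded only by $\delta_\eps^2/\sqrt\eps$. But we arrange that the quantity carried by this flux is small. The Euler system conserves $\rho\,\chi(s)$ for every function $\chi$ of the specific entropy $s$ (see \cite{Ha}), so we may truncate $s$ at a small level $a$. The two errors are then
\begin{equation}\label{balance}
 a\,\frac{\delta_\eps^2}{\sqrt\eps}\qquad\text{and}\qquad\frac{\delta_\eps^2}{a}\,,
\end{equation}
the second being due to heat conduction across the truncation level. The choice $a=\eps^{1/4}$ leads to \eqref{new}.

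To carry this out we show that an arbitrary renormalized solution is close to a local Maxwellian with an $H^1$ bound of Navier-Stokes size, outside a set of controlled \emph{perimeter}. There are three ingredients. The first is a coercivity inequality for the dissipation rate that needs no a priori bounds. The second is a covering argument based on the velocity averaging of \cite{GLPS}. The third is a rigidity estimate along free trajectories, modeled on the Korn-Poincar\'e inequality of Chambolle, Conti, and Francfort \cite{CCF} for functions with a small jump set.

We do not reach the optimal scaling $\delta_\eps\to0$. At $\delta_\eps=\eps^{1/4}$ our bound on the total mass that enters the discarded region is of order one. This suggests that a further improvement must follow the gas through states far from $M$.

Section 2 sets the framework. Section 3 states the main theorem and reduces it to an estimate for \eqref{mode}. Section 4 proves that estimate, given the local Maxwellian, which is constructed in Section 5. Sections 6 and 7 supply the covering argument and the coercivity inequality.

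\section{Framework}

\subsection{Assumptions on the Collision Kernel}

Let $d\sigma$ be the uniform probability measure on $\mathbb S^{D-1}$. The collision operator is
\[
 \QQ(F,F)=\iint(F'F_1'-FF_1)\,B\,d\sigma\,dv_1\,,
\]
where $F_1$, $F'$, $F_1'$ are the values of $F$ at $v_1$ and at
\[
 v'=\tfrac12(v+v_1)+\tfrac12|v-v_1|\sigma\,,\qquad v_1'=\tfrac12(v+v_1)-\tfrac12|v-v_1|\sigma\,.
\]
We assume throughout that
\begin{equation}\label{kernel}
 B=|v-v_1|^\gamma\,b\Big(\sigma\cdot\frac{v-v_1}{|v-v_1|}\Big)\,,\qquad 0\leq\gamma\leq1\,,\qquad\int b\,d\sigma=1\,,
\end{equation}
with $b>0$ almost everywhere. This includes hard spheres, cutoff hard potentials, and cutoff Maxwell molecules.

\subsection{Entropy and Dissipation}

Put $[v]=(1+|v|^2)^{1/2}$. To a function $F(v)\geq0$ we associate
\begin{gather*}
 \HH=\int\Big(F\log\frac FM-F+M\Big)dv\,,\qquad n=\int[v]^\gamma F\,dv\,,\\
 \nu(v)=\int|v-v_1|^\gamma F_1\,dv_1\,,\qquad \ell(v)=\log\frac FM\,,\\
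 d(v)=\iint\big(\sqrt{F'F_1'}-\sqrt{FF_1}\big)^2B\,d\sigma\,dv_1\,,\qquad\DD=\int d(v)\,dv\,.
\end{gather*}
For $F(x,v)$ the relative entropy and the dissipation rate are
\[
 H(F)=\int_\Omega\HH\,dx\,,\qquad
 R(F)=\frac14\int_\Omega\iiint(F'F_1'-FF_1)\log\frac{F'F_1'}{FF_1}\,B\,d\sigma\,dv_1\,dv\,dx\,.
\]
One has $\int_\Omega\DD\,dx\leq R(F)$ and $\int(\sqrt F-\sqrt M)^2dv\leq\HH$. Young's inequality for $x\log x-x+1$ gives, for $A\subset\R^D$ and $0<\lambda\leq1$,
\begin{equation}\label{young}
 \int_A[v]^2F\,dv\leq C\HH+C\int_AM^{1/2}dv\,,\qquad\int[v]^2|F-M|\,dv\leq C\Big(\lambda+\frac\HH\lambda\Big)\,.
\end{equation}
We will also use
\begin{equation}\label{Qbound}
 \nu\leq[v]^\gamma n\,,\qquad n\leq C(1+\HH)\,,\qquad|\QQ(F,F)|\leq2\sqrt{\nu Fd}+d\,.
\end{equation}
The last bound follows from the identity
\begin{equation}\label{xy}
 |x-y|=2\sqrt{\min(x,y)}\,|\sqrt x-\sqrt y|+(\sqrt x-\sqrt y)^2\,.
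\end{equation}

\subsection{DiPerna-Lions Theory}

Let $T=\partial_t+v\cdot\nabla_x$. A \emph{renormalized solution} of \eqref{BE} is a nonnegative $F\in C([0,\infty);\mbox{w-}L^1(dv\,dx))$ with $F(0)=F^\init$, whose gain and loss terms divided by $1+F$ are locally integrable, and which satisfies
\[
 T\log(1+F)=\frac1\eps\,\frac{\QQ(F,F)}{1+F}
\]
in the sense of distributions. By \cite{DL}, along almost every characteristic inside $\Omega$ such a function is locally absolutely continuous up to $t=0$, with derivative $\QQ(F,F)/\eps$. We use the equation only in this form.

We call $F$ a \emph{DiPerna-Lions solution} if, in addition, there is a measure $\mathfrak m(t)$ with values in the nonnegative symmetric matrices such that the following hold.
\begin{itemize}
\item Mass is locally conserved, with no flux through $\partial\Omega$: for every $\varphi\in C_c^1([0,\infty)\times\overline\Omega)$,
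\begin{equation}\label{mass}
 \iiint F\,T\varphi\,dv\,dx\,dt+\iint F^\init\varphi(0)\,dv\,dx=0\,.
\end{equation}
\item Momentum is locally conserved up to $\mathfrak m$: for every $\xi\in C_c^1([0,\infty)\times\Omega;\R^D)$,
\begin{equation}\label{momentum}
 \iiint F\,T(\xi\cdot v)\,dv\,dx\,dt+\iint\nabla_x\xi:d\mathfrak m\,dt+\iint F^\init\,\xi(0)\cdot v\,dv\,dx=0\,.
\end{equation}
\item For almost every $t>0$,
\begin{equation}\label{entropy}
 H(F(t))+\frac12\int_\Omega\operatorname{tr}d\mathfrak m(t)+\frac1\eps\int_0^tR(F)\,dt'\leq H(F^\init)\,.
\end{equation}
\end{itemize}
Without boundaries, the construction of \cite{DL} yields such a solution for every $F^\init$ with $H(F^\init)<\infty$; the measure $\mathfrak m$ was identified in \cite{LiM}, see also \cite{Go}. For Maxwell reflection at a wall of temperature $1$ the construction is due to Mischler \cite{Mi}; see \cite{BGP} for a formulation with the mass flux and the defect measure. The boundary condition enters our theorem only through \eqref{mass} and \eqref{entropy}, which we take as hypotheses.

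\section{Main Result}

\subsection{Main Theorem}

\begin{Thm}[Acoustic Limit Theorem]\label{main}
There is a constant $N=N(D)$ with the following property. Let $B$ satisfy \eqref{kernel}, and let
\[
 \eps\leq\delta_\eps=o\big(\eps^{1/4}|\log\eps|^{-N}\big)\,.
\]
Let $F_\eps^\init=M(1+\delta_\eps g_\eps^\init)\geq0$ satisfy $H(F_\eps^\init)\leq C^\init\delta_\eps^2$. Assume that
\[
 \Big(\<g_\eps^\init\>\,,\,\<v\,g_\eps^\init\>\,,\,\big\<(\tfrac1D|v|^2-1)g_\eps^\init\big\>\Big)\to(\rho^\init,u^\init,\theta^\init)\in L^2(\Omega)
\]
in the sense of distributions. Let $F_\eps$ be any DiPerna-Lions solutions of \eqref{BE} with these data.

Then the fluctuations $g_\eps$ defined by \eqref{fluct} satisfy
\begin{equation}\label{limit}
 g_\eps\to\rho+v\cdot u+\big(\tfrac12|v|^2-\tfrac D2\big)\theta
\end{equation}
weakly in $L^1([0,t_*]\times\Omega\times\R^D;[v]^2M\,dv\,dx\,dt)$ for every $t_*<\infty$, where $(\rho,u,\theta)$ is the solution of \eqref{acoustic}, \eqref{bc}. If moreover
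\begin{equation}\label{entropic}
 \frac{H(F_\eps^\init)}{\delta_\eps^2}\to\frac12\int_\Omega\Big(|\rho^\init|^2+|u^\init|^2+\tfrac D2|\theta^\init|^2\Big)dx\,,
\end{equation}
then the convergence \eqref{limit} is strong.
\end{Thm}

The assumptions on the data are the entropy bound and the weak convergence of moments used in \cite{GL,JLM}. The lower bound $\delta_\eps\geq\eps$ is only a convenience, since smaller fluctuations are treated in those papers. In two respects \cite{JLM} is more general than Theorem \ref{main}: it includes soft potentials, and it uses neither \eqref{mass} nor \eqref{momentum}.

The theorem rests on an estimate for the linearized specific entropy
\[
 S=\int\varsigma(v)\,(F-M)\,dv\,,\qquad\varsigma(v)=\tfrac12|v|^2-\tfrac{D+2}2\,.
\]
This estimate holds for all renormalized solutions and involves no boundary condition.

\begin{Prop}\label{key}
Let $\eps\leq\delta\leq1$ with $\eps$ small. Let $F$ be a renormalized solution of \eqref{BE} such that
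\[
 \sup_{t\geq0}H(F(t))+\frac1\eps\int_0^\infty R(F)\,dt\leq C_*\delta^2\,.
\]
Then for every $\varphi\in C_c^1([0,\infty)\times\Omega)$,
\[
 \Big|\iint S\,\partial_t\varphi\,dx\,dt+\int S(0)\,\varphi(0)\,dx\Big|\leq C|\log\eps|^N\Big(\frac{\delta^2}{\eps^{1/4}}+\eps^{1/4}\delta\Big)\,.
\]
Here $N$ depends only on $D$, while $C$ and the smallness of $\eps$ depend only on $\Omega$, $B$, $C_*$, and $\varphi$.
\end{Prop}

\subsection{Proof of the Main Theorem}

We use two facts from \cite[Propositions 3.1 and 4.11]{BGL93}. First, if $H(F_\eps)=O(\delta_\eps^2)$, then $g_\eps$ is weakly relatively compact in $L^1([v]^2M\,dv\,dx)$, and along a convergent sequence the limit obeys $\frac12\int\<g^2\>\,dx\leq\liminf H(F_\eps)/\delta_\eps^2$. Second, if $H(F_\eps)/\delta_\eps^2$ converges to $\frac12\int\<g^2\>\,dx$, then the convergence is strong. The variable $x$ is only a parameter in these statements, so they also apply with $(t,x)$ in its place.

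By \eqref{entropy} we may thus pass to a sequence along which $g_\eps$ converges weakly to some $g\in L^\infty(dt;L^2(M\,dv\,dx))$. Let $G=F_\eps/M$ and $\hat g=2(\sqrt G-1)/\delta_\eps$. Then $\hat g$ is bounded in $L^\infty(dt;L^2(M\,dv\,dx))$. It also tends weakly to $g$, because $g_\eps=\hat g+\frac14\delta_\eps\hat g^2$. In the identity
\[
 \frac2{\delta_\eps}\big(\sqrt{G'G_1'}-\sqrt{GG_1}\big)=\hat g'+\hat g_1'-\hat g-\hat g_1+\frac{\delta_\eps}2\big(\hat g'\hat g_1'-\hat g\hat g_1\big)\,,
\]
the left-hand side vanishes in $L^2$ and the last term vanishes in $L^1$, for the measure $BMM_1\,d\sigma\,dv_1\,dv\,dx\,dt$ on bounded time intervals. So $g$ is a collision invariant, and has the form \eqref{infmax}.

Subtract the contribution of $M$ from \eqref{mass} and \eqref{momentum}, divide by $\delta_\eps$, and let $\eps\to0$. The defect measure disappears, since \eqref{entropy} gives $\mathfrak m/\delta_\eps=O(\delta_\eps)$. We obtain the first two equations of \eqref{acoustic} with their initial data. The first holds for test functions that need not vanish on $\partial\Omega$, which is the weak form of \eqref{bc}. Since $\<\varsigma g\>=\frac D2\theta-\rho$, Proposition \ref{key} divided by $\delta_\eps$ gives
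\[
 \tfrac D2\theta-\rho=\tfrac D2\theta^\init-\rho^\init\,.
\]

These relations determine the limit. Indeed, for the difference of two solutions put $P=\int_0^t(\rho+\theta)\,dt'$. Then $u=-\nabla_xP$ and $\partial_tP=\frac{D+2}D\rho$. So $P$ is a finite energy weak solution of $\partial_t^2P=\frac{D+2}D\Delta P$, with periodic or Neumann conditions and zero data, and $P=0$. This proves \eqref{limit} for the whole family.

The acoustic system conserves $\int\<g^2\>\,dx=\int(\rho^2+|u|^2+\frac D2\theta^2)\,dx$. Hence \eqref{entropic} and \eqref{entropy} imply
\[
 \limsup_{\eps\to0}\int_0^{t_*}\frac{H(F_\eps(t))}{\delta_\eps^2}\,dt\leq\frac12\int_0^{t_*}\!\!\int_\Omega\<g^2\>\,dx\,dt\,,
\]
and the two facts above give strong convergence. \qed

\section{Removal of the Entropy Defect}

In this section we prove Proposition \ref{key}. The notation introduced here remains in force in Sections 5 and 6.

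\subsection{Kinetic Units}

By a partition of unity we may assume that $\varphi$ is supported in $[0,t_*)\times B_*$, where $B_*$ is an open ball with closure in $\Omega$. We measure $t$ and $x$ in units of $\eps$, without changing their names. We write $z=(t,x)$, and $\nabla$, $\Div$ act in $z$. The equation becomes
\[
 TF=\QQ(F,F)\qquad\text{for $z$ in }\ \OO=\eps^{-1}\big((0,t_*)\times B_*\big)\,.
\]
Let $r$ be the power of $2$ in $[\eps^{-1/2},2\eps^{-1/2})$, and set
\[
 a=r^{-1/2}\,,\qquad L=|\log\eps|\,,\qquad\eta=L^{-3}\,,\qquad E=\eps^{-D}\delta^2\,.
\]
We write $X\lessapprox Y$ if $X\leq CL^kY$ with $k$ depending only on $D$. The hypotheses of Proposition \ref{key} give
\begin{equation}\label{budget}
 \sup_t\int\HH\,dx\leq CE\,,\qquad\int_\OO\big(\DD+r^{-2}\HH+\eps^{3}\big)\,dz\leq CE\,.
\end{equation}
The term $\eps^3$ is allowed because $\delta\geq\eps$. It will absorb all Gaussian tails over $|v|>L$, which are $O(\eps^3)$.

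Split $\varphi=\varphi_0+\varphi_1$ with a smooth cutoff in $t/r$, so that $\varphi_0$ is supported in $t\leq200r$, and the support $\KK$ of $\varphi_1$ lies at distance at least $100r$ from $\partial\OO$. Distances are taken in the maximum norm. Both pieces satisfy $|\nabla\varphi_j|\leq C\eps+Cr^{-1}\One_{t\leq200r}$, and therefore
\begin{equation}\label{test}
 |\nabla\varphi_j|\leq\frac Cr\,,\qquad\int|\nabla\varphi_j|\,\HH\,dz\leq CE\,,\qquad\|\nabla\varphi_j\|_{L^2}\sqrt E\leq C\,\frac{aE}\delta\,.
\end{equation}
In these units we must prove, for $j=0,1$, that
\begin{equation}\label{goal}
 \Big|\int S\,\partial_t\varphi_j\,dz+\int S(0)\,\varphi_j(0)\,dx\Big|\lessapprox\frac Ea+\frac{aE}\delta\,.
\end{equation}

\subsection{Renormalization around a Local Maxwellian}

Let $\psi(v)=(1,v,|v|^2)$, and for $U\in\R^{D+2}$ let $M_U=Me^{U\cdot\psi}$. Fix a smooth odd function $\Gamma$ with $0\leq\Gamma'\leq1$, such that $\Gamma(x)=x$ for $|x|\leq1$ and $\Gamma'(x)=0$ for $|x|\geq2$. Given a smooth field $U(z)$ with $|U|\leq C\eta$ and a number $0<\alpha\leq\frac18$, define
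\begin{gather*}
 y=\frac F{M_U}\,,\qquad h=\alpha\,\Gamma\Big(\frac{y-1}\alpha\Big)\One_{|v|\leq L}\,,\qquad W=\int\psi\otimes(1,v)\,h\,M_U\,dv\,,\\
 A=\{v:|v|>L\text{ or }|y-1|>\alpha\}\,.
\end{gather*}
Since $|h|\leq\min(2\alpha,C|\sqrt y-1|)$, we have
\begin{equation}\label{Wbound}
 |W|\leq C\alpha\,,\qquad|W|^2\leq C\int(\sqrt F-\sqrt{M_U})^2dv\,.
\end{equation}
Finally, set
\[
 \mu=\int_A[v]^5M_U\,dv\,,\qquad\nu_A=\int_A\nu F\,dv\,,\qquad\nu_*=\int_{|v|\leq L,\ |\ell|\leq1}\nu F\,dv\,.
\]
Note that $\mu\leq C$ and $\nu_*\leq Cn$, and that $\nu_*$ does not depend on $U$ or $\alpha$.

\begin{Lem}\label{law}
In the sense of distributions on $\OO$, and with the initial value of $W$ computed from $F^\init$, one has
\[
 \int\psi\,TM_U\,dv+\Div W=I\,,\qquad|I|\lessapprox|\nabla U|\,\mu+\DD+\sqrt{\DD\min(\nu_A,\nu_*)}\,.
\]
\end{Lem}

\begin{proof}
Let $m=\Gamma'((y-1)/\alpha)\One_{|v|\leq L}$. The chain rule along characteristics gives
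\[
 T\big(M_U(1+h)\big)=m\,\QQ(F,F)+(1+h-my)\,TM_U\,.
\]
The factor $1+h-my$ is bounded and vanishes off $A$. This accounts for the term $|\nabla U|\mu$.

For $|v|\leq L$ we have $|U\cdot\psi|\leq\frac12$, so $|\ell|\leq1$ wherever $m\neq0$. Thus \eqref{Qbound} gives $|\int\psi\,m\,\QQ\,dv|\lessapprox\DD+\sqrt{\DD\nu_*}$.

For the bound with $\nu_A$ we symmetrize, as in \cite{BGL00,GL,GS}. Write
\[
 m=mm_1m'm_1'+m(1-m_1m'm_1')\,.
\]
The first term contributes nothing to $\int\psi\,m\,\QQ\,dv$, because $\psi$ is a collision invariant. The second vanishes unless one of $v_1,v',v_1'$ lies in $A$. By the collisional symmetries, the integral of $B\min(FF_1,F'F_1')$ over such collisions is at most $3\nu_A$. Now \eqref{xy} gives $|\int\psi\,m\,\QQ\,dv|\lessapprox\DD+\sqrt{\DD\nu_A}$.
\end{proof}

\subsection{The Initial Layer}

To prove \eqref{goal} for $j=0$, take $U=0$ and $\alpha=\frac18$. On $A\cap\{|v|\leq L\}$ one has $F+M\leq C(\sqrt F-\sqrt M)^2$. Together with \eqref{young}, this gives
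\[
 \int_A[v]^2(F+M)\,dv\lessapprox\HH+\eps^3\,.
\]
Hence $|S-\<\varsigma h\>|\lessapprox\HH+\eps^3$, and
\[
 \min(\nu_A,\nu_*)\lessapprox(1+\HH)\min(1,\HH+\eps^3)\leq C(\HH+\eps^3)\,.
\]
The integral of $\HH$ over $t\leq200r$ is at most $CrE$. So the integral of $|I|$ over this layer is $\lessapprox E+\sqrt r\,E\leq2E/a$.

Test the $\varsigma$ component of Lemma \ref{law} against $\varphi_0$. Since $|\nabla_x\varphi_0|\leq C\eps$ and $|W|\leq C\sqrt\HH$, the flux term is at most $C\eps rE/\delta\leq CaE/\delta$. Replacing $\<\varsigma h\>$ by $S$ costs $\lessapprox E$, by \eqref{budget} and \eqref{test}. This proves \eqref{goal} for $j=0$.

\subsection{The Truncated Entropy Balance}

For $j=1$ we use the local Maxwellian given by the next proposition, which is proved in Section 5.

\begin{Prop}\label{approx}
There exist a smooth field $U$ with $|U|\leq C\eta$, a function $Z\in W^{1,1}_{loc}$ with $0\leq Z\leq1$, and a set $X$, with the following properties. Put
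\[
 \GG=\KK\cap\{Z>0\}\,,\qquad\Delta=\int[v]^\gamma(\sqrt F-\sqrt{M_U})^2dv\,.
\]
Then $n\leq C$ on $\GG\setminus X$, and
\begin{gather}
 \int_\GG|\nabla U|^2dz+\int_{\GG\setminus X}\Delta\,dz\lessapprox E\,,\label{P1}\\
 \int_\KK|\nabla Z|\,dz+\frac1r\,|\KK\cap\{Z<1\}|+\int_{\GG\cap X}(1+\nu_*)\,dz\lessapprox rE\,.\label{P2}
\end{gather}
\end{Prop}

Apply Lemma \ref{law} with this $U$ and with $\alpha=a$. Where $|y-1|>a$ one has $F+M_U\leq Cr(\sqrt F-\sqrt{M_U})^2$. On $\GG\setminus X$, where $\nu\leq C[v]^\gamma$, it follows that
\[
 \mu+\nu_A\lessapprox r\Delta+\eps^3\,,\qquad|W|^2\leq C\Delta\,.
\]
On $\GG\cap X$ we use instead $\mu\leq C$, $|W|^2\leq C/r$, and the bound on $\nu_*$ in \eqref{P2}. Altogether,
\[
 \int_\GG\big(\mu+\min(\nu_A,\nu_*)\big)dz\lessapprox rE\,.
\]
By the Cauchy-Schwarz inequality and $\mu^2\leq C\mu$, we conclude that
\begin{equation}\label{WI}
 \int_\GG|W|^2dz\lessapprox E\,,\qquad\int_\GG|I|\,dz\lessapprox\frac Ea\,.
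\end{equation}

For the rest of this section, $\rho,u,\theta$ denote the density, velocity, and temperature of $M_U$. Let $s=\log(\theta^{D/2}/\rho)$ and $\mathbf u=(1,u)$. We have
\[
 \int(1,v)M_U\,dv=\rho\mathbf u\,,\qquad\int(1,v)M_U\log M_U\,dv=-\rho\big(s+\tfrac D2\log(2\pi e)\big)\mathbf u\,.
\]
Taking divergences gives
\[
 \Div(\rho\mathbf u)=\int TM_U\,dv\,,\qquad\rho\,\mathbf u\cdot\nabla s=\int\Big(\frac{|v-u|^2}{2\theta}-\frac{D+2}2\Big)TM_U\,dv\,.
\]
Let $\chi(s)=a\,\Gamma(s/a)$, and define $Y(z)\in\R^{D+2}$ by
\[
 Y\cdot\psi(v)=\chi(s)+\chi'(s)\Big(\frac{|v-u|^2}{2\theta}-\frac{D+2}2\Big)\,.
\]
Then $|Y|\leq C$ and $|\nabla Y|\leq C|\nabla U|/a$, and Lemma \ref{law} yields
\begin{equation}\label{entlaw}
 \Div\big(\rho\,\chi(s)\,\mathbf u\big)=Y\cdot(I-\Div W)\,.
\end{equation}
Since $W$ is bounded and $I$ is locally integrable, \eqref{entlaw} may be tested against $\varphi_1Z\in W^{1,1}\cap L^\infty$. Using $|\chi|+|W|\leq Ca$ in the terms that contain $\nabla Z$, we find
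\begin{multline*}
 \Big|\int Z\rho\,\chi(s)\,\mathbf u\cdot\nabla\varphi_1\,dz\Big|\\
 \leq Ca\int_\KK|\nabla Z|\,dz+C\int_\GG\Big(|I|+\frac{|\nabla U||W|}a+|\nabla\varphi_1||W|\Big)dz\,.
\end{multline*}
The first two terms of the last integral and the term with $\nabla Z$ realize the balance \eqref{balance}. Because $ar=1/a$, the bounds \eqref{test}, \eqref{P1}, \eqref{P2}, and \eqref{WI} give
\begin{equation}\label{almost}
 \Big|\int Z\rho\,\chi(s)\,\mathbf u\cdot\nabla\varphi_1\,dz\Big|\lessapprox\frac Ea+\frac{aE}\delta\,.
\end{equation}

It remains to estimate $e=|Z\rho\chi(s)-S|+|Z\rho\chi(s)u|$. The subset of $\KK$ where $Z<1$ or $z\in X$ has measure $\lessapprox r^2E$. There \eqref{young} gives $e\leq C(a+\HH/a)$. On the rest of $\KK$ we have
\[
 |U|^2\leq C(\HH+\Delta)\,,\qquad|\chi(s)-s|\leq\frac{s^2}a\,,\qquad\int\varsigma\,(M_U-M)\,dv=s+O(|U|^2)\,.
\]
Splitting at $|v|=L$ and using $n\leq C$ and \eqref{young}, we also have there
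\[
 \int[v]^2|F-M_U|\,dv\lessapprox\sqrt\Delta+\HH+\eps^3\,.
\]
Thus $e\lessapprox(\HH+\Delta)/a+\sqrt\Delta+\eps^3$ on this set. By \eqref{test} and \eqref{P1},
\[
 \int e\,|\nabla\varphi_1|\,dz\lessapprox\frac Ea+\frac{aE}\delta\,.
\]
With \eqref{almost}, this proves \eqref{goal} for $j=1$, and hence Proposition \ref{key}. \qed

\section{Construction of the Local Maxwellian}

In this section we prove Proposition \ref{approx}. All cubes are cubes in $\R^{1+D}$, and $kP$ is the cube concentric with $P$ and $k$ times as large. We often use the following consequence of compactness. On a cube or ball, the supremum of a polynomial of degree at most $2$ is controlled by its quadratic mean over any subset that fills a fixed fraction of the volume.

Let $\OO'$ be the set of points of $\OO$ at distance at least $r$ from $\partial\OO$. Our starting point is the following proposition, proved in Section 6.

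\begin{Prop}\label{cover}
There exist a set $\RR\subset\OO'$ of \emph{regular points}, a measurable field $\Uh$ on $\RR$, and countably many dyadic cubes $O_i$ with sides $\varrho_i\leq r$, called \emph{obstacles}, such that the following hold. On $\RR$,
\begin{equation}\label{regular}
 n\leq C\,,\qquad|\Uh|\leq C\eta\,,\qquad\int[v]^\gamma\big(\sqrt F-\sqrt{M_{\Uh}}\big)^2dv\leq C\DD\,.
\end{equation}
With $\NN=\OO'\setminus(\RR\cup\bigcup_iO_i)$,
\begin{equation}\label{perimeter}
 \sum_i\varrho_i^D+\int_\NN(1+\nu_*)\,dz\lessapprox rE\,.
\end{equation}
\end{Prop}

Define
\[
 w=\sum_i\varrho_i^{-1}\One_{2O_i}+(1+\nu_*)\One_\NN\,,\qquad\text{so that}\quad\int w\,dz\lessapprox rE\,.
\]
We work with the dyadic cubes of side between $1$ and $r$ that lie in a dyadic cube of side $r$ at distance at most $10r$ from $\KK$. Each such cube $P$ satisfies $20P\subset\OO'$. If $P$ has side $\varrho$, we call it \emph{blocked} when
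\[
 \int_{20P}w\,dz\geq c_0\varrho^D\,,
\]
where $c_0\leq1$ is a small constant. We call $P$ \emph{free} if neither $P$ nor any of its ancestors of side at most $r$ is blocked. There are $O(L)$ possible sides, and the cubes $20P$ of a given side have bounded overlap. Hence
\begin{equation}\label{blocked}
 \sum_{P\text{ blocked}}\operatorname{side}(P)^D\lessapprox rE\,.
\end{equation}

\begin{Lem}\label{rigid}
Let $c_0$ be small enough. For each free cube $P$ of side $\varrho$ there are a polynomial $p_P:\R^{1+D}\to\R^{D+2}$ of degree at most $2$ and a set $X_P\subset3P$ such that $3P\setminus X_P\subset\RR$ and
\[
 |X_P|\leq C\varrho\int_{20P}w\,dz\,,\qquad\int_{3P\setminus X_P}|\Uh-p_P|^2dz\leq C\varrho^2\int_{20P}\DD\,dz\,.
\]
The constant $C$ does not depend on $c_0$.
\end{Lem}

We prove the lemma at the end of the section.

\begin{proof}[Proof of Proposition \ref{approx}]
Fix $c_0$ so small that $|X_P|\leq2^{-D-3}|P|$ for all free $P$. Let $P$ be free with parent $P'$ of side at most $r$. Then $P\setminus(X_P\cup X_{P'})$ fills at least half of $P$. Comparing both polynomials with $\Uh$ on this set gives
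\[
 \sup_P|\nabla(p_P-p_{P'})|^2\leq\frac C{|P'|}\int_{20P'}\DD\,dz\,.
\]
By \eqref{regular} we have $|\Uh|^2\leq C(\HH+\DD)$ on $\RR$. So if $P'$ is free and has side $r$, then
\[
 \sup_{P'}|\nabla p_{P'}|^2\leq\frac C{|P'|}\int_{20P'}\big(\DD+r^{-2}\HH\big)dz\,.
\]
Summing along the chain of ancestors of a free unit cube $P$, we obtain
\[
 \sup_{3P}|\nabla p_P|^2\lessapprox e_P\,,\qquad e_P=\sum_{P'\supset P}\frac1{|P'|}\int_{20P'}\big(\DD+r^{-2}\HH\big)dz\,,
\]
where the sum includes $P'=P$. By \eqref{budget}, the sum of $e_P$ over the free unit cubes is $\lessapprox E$.

For a free unit cube $P$, let $U_P$ be the mean of $\Uh$ over $3P\setminus X_P$. Then $|U_P|\leq C\eta$. Since the mean is the best constant approximation in $L^2$,
\begin{equation}\label{UP}
 \int_{3P\setminus X_P}|\Uh-U_P|^2dz\lessapprox e_P\,.
\end{equation}
If two free unit cubes $P$ and $\tilde P$ touch, then comparison on $P\setminus(X_P\cup X_{\tilde P})$ gives
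\begin{equation}\label{UPP}
 |U_P-U_{\tilde P}|^2\lessapprox e_P+e_{\tilde P}\,.
\end{equation}
Put $U_P=0$ for all other unit cubes. Let $\{\vartheta_P\}$ be a smooth partition of unity formed by the integer translates of one function, with $\vartheta_P$ supported in $2P$. Define
\[
 U=\sum_P\vartheta_PU_P\,,\qquad X=\bigcup_{P\text{ free unit cube}}(P\cap X_P)\,.
\]

For any cube $O$, let $\zeta_O$ be a Lipschitz function with values in $[0,1]$ that vanishes on $O$, equals $1$ off $2O$, and satisfies $|\nabla\zeta_O|\leq C/\operatorname{side}(O)$. Define
\[
 Z=\prod_i\zeta_{O_i}\prod_{P\text{ blocked}}\zeta_{3P}\,.
\]
By \eqref{perimeter} and \eqref{blocked}, the $L^1$ norms of the gradients of the factors have a sum $\lessapprox rE$. Hence $Z\in W^{1,1}_{loc}$ and $\|\nabla Z\|_{L^1}\lessapprox rE$. All the cubes involved have side at most $3r$, so $|\{Z<1\}|\lessapprox r^2E$.

If $z\in\GG$, then $z$ lies in no obstacle, and the unit cube containing $z$ is free, as are all the unit cubes touching it. On $\GG\setminus X\subset\RR$ we have $n\leq C$ and $\Delta\leq C\DD+C|\Uh-U|^2$. So \eqref{UP} and \eqref{UPP} give \eqref{P1}. Finally $\GG\subset\RR\cup\NN$, and $\nu_*\leq C$ on $\RR$. Therefore
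\[
 \int_{\GG\cap X}(1+\nu_*)\,dz\leq C|X|+\int_\NN(1+\nu_*)\,dz\leq C\int w\,dz\,,
\]
which completes the proof of \eqref{P2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Every obstacle that meets $13P$ has side less than $\varrho$. Otherwise the ancestor $P'$ of $P$ with the same side as that obstacle $O_i$ would satisfy $2O_i\subset20P'$, and so would be blocked.

Let $P^-$ be the translate of $P$ backward in time by $6\varrho$. For $z=(t,x)\in3P$ and $z'=(t',x')\in P^-$, put $v=(x-x')/(t-t')$. Then $4\varrho\leq t-t'\leq8\varrho$ and $|v|\leq\sqrt D$, and the segment $[z',z]\subset13P$ is a characteristic with velocity $v$. Let $\mathbb E$ be the mean over all pairs $(z,z')\in3P\times P^-$. Changing variables from $(x,x')$ to $v$ and a point of the segment shows that, for every $\phi\geq0$,
\begin{equation}\label{fubini}
 \mathbb E\Big[\phi(z,v)+\phi(z',v)+\frac1\varrho\int_{[z',z]}\phi(\cdot,v)\Big]\leq\frac C{\varrho^{D+1}}\int_{20P}\int_{|v|\leq\sqrt D}\phi\,dv\,dz\,.
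\end{equation}
Integrals over segments are taken with respect to time.

Call a pair \emph{clear} if $z,z'\in\RR$, the segment meets no obstacle, and
\[
 \int_{[z',z]}\One_\NN\,\One_{|\ell|\leq1}\,\nu\leq\varrho\,.
\]
A segment that meets $O_i$ spends a time at least $c\varrho_i$ in $2O_i$, so the integral of $w$ along it is at least $c$. Hence \eqref{fubini} and $\varrho\geq1$ give
\begin{equation}\label{notclear}
 \mathbb E\big[\One_{\text{not clear}}\big]\leq C\varrho^{-D}\int_{20P}w\,dz\,.
\end{equation}

Let $\bar\ell$ be the truncation of $\ell$ to $[-1,1]$. For $|v|\leq\sqrt D$, the bound \eqref{Qbound} gives $|T\bar\ell|\leq C\One_{|\ell|\leq1}(\sqrt{\nu d}+d)$. On a clear segment $\int\One_{|\ell|\leq1}\nu\leq C\varrho$, because $\nu\leq C$ at regular points. Since also $|\bar\ell|\leq1$, almost every clear pair satisfies
\[
 |\bar\ell(z,v)-\bar\ell(z',v)|^2\leq C\varrho\int_{[z',z]}d\,.
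\]
At a regular point, $|\bar\ell-\Uh\cdot\psi|\leq C|\sqrt F-\sqrt{M_{\Uh}}|$ for $|v|\leq\sqrt D$. Combining these bounds with \eqref{regular} and \eqref{fubini}, we get
\begin{equation}\label{bars}
 \mathbb E\Big[\One_{\text{clear}}\,\big|\big(\Uh(z)-\Uh(z')\big)\cdot\psi(v)\big|^2\Big]\leq C\varrho^{1-D}\int_{20P}\DD\,dz\,.
\end{equation}

We now choose interpolation nodes. In a reference unit cube fix $\binom{D+3}2$ small balls such that any choice of one point from each ball is unisolvent for polynomials of degree at most $2$, with uniformly bounded Lagrange basis. Rescale these balls to $P^-$. By Chebyshev's inequality, the $j$-th ball contains a point $z_j$ such that \eqref{notclear} and \eqref{bars} hold, with larger constants, when $z'=z_j$ is fixed and the mean is taken over $z\in3P$ only. If $c_0$ is small, some pair $(z,z_j)$ is clear, so $z_j\in\RR$. Let $X_P$ be the set of $z\in3P$ for which some pair $(z,z_j)$ is not clear. It has the required measure.

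For $\xi=(\xi_0,\xi',\xi_{D+1})\in\R^{D+2}$, consider the quadratic form
\[
 q_\xi(t,x)=\xi_0t^2+t\,\xi'\cdot x+\xi_{D+1}|x|^2=t^2\,\xi\cdot\psi(x/t)\,.
\]
The vector $\xi$ can be read off from the second derivatives of the polynomial $z'\mapsto q_\xi(z-z')$, and these are linear combinations of its values at the nodes. So there are vectors $c_j$ with $|c_j|\leq C\varrho^{-2}$ such that
\[
 \xi=\sum_jq_\xi(z-z_j)\,c_j\qquad\text{for all }\xi\text{ and }z\,.
\]
Define $p_P(z)=\sum_jq_{\Uh(z_j)}(z-z_j)\,c_j$. Taking $\xi=\Uh(z)$, we find that on $3P\setminus X_P$
\[
 |\Uh(z)-p_P(z)|\leq C\sum_j\big|\big(\Uh(z)-\Uh(z_j)\big)\cdot\psi(v_j)\big|\,,
\]
where $v_j$ is the velocity of the pair $(z,z_j)$. The lemma follows from \eqref{bars} for the nodes.
\end{proof}

\section{Covering of the Irregular Points}

In this section we prove Proposition \ref{cover}. We need two tools. The first concerns functions of $v$ alone and is proved in Section 7.

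\begin{Prop}\label{coercive}
There is a constant $C$, depending only on $D$ and $B$, with the following property. For every $F\geq0$ with $\int[v]^2F\,dv<\infty$ there is a function $\MM$, either zero or a Maxwellian, such that
\begin{equation}\label{hellinger}
 \int\nu\,\big(\sqrt F-\sqrt\MM\big)^2dv\leq C\DD\,.
\end{equation}
If $\MM\neq0$, then also $\int(\sqrt F-\sqrt\MM)^2dv\leq\frac1{100}\int\MM\,dv$.
\end{Prop}

We apply this at almost every point $z$, with a measurable selection of $\MM$. The second tool is proved at the end of this section. We write $B_V=\{|v|\leq V\}$.

\begin{Lem}\label{averaging}
Let $V\geq1$, $\lambda>0$, and let $J\geq1$ be an integer. Let $\phi:\R^{1+D}\times B_V\to[0,1]$ satisfy $\phi,T\phi\in L^1$, and put
\[
 \Lambda=\|T\phi\|_{L^1}+r^{-1}\|\phi\|_{L^1}\,,\qquad\Theta=V^DJ^5\lambda^{-2}\Lambda\,.
\]
Then, apart from a set of measure at most $C2^{-J}r\Theta$, the set $\{z:\int\phi\,dv\geq\lambda\}$ is covered by dyadic cubes with sides $\varrho_i\leq r$ and $\sum\varrho_i^D\leq C\Theta$.
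\end{Lem}

\begin{proof}[Proof of Proposition \ref{cover}]
Fix a smooth function $\beta$ with values in $[0,1]$ that vanishes on $[-1,1]$ and equals $1$ off $(-2,2)$. Fix a cutoff $\zeta(z)$ supported in $\OO$, with $0\leq\zeta\leq1$, $\zeta=1$ on $\OO'$, and $|\nabla\zeta|\leq C/r$. Call $z\in\OO'$ \emph{calm} if
\[
 \int_{B_1}\beta(\ell/\eta)\,dv<\tfrac12|B_1|\,.
\]
Let $\RR$ be the set of calm points at which $\DD\leq\eta^2n$. Put $\kappa=1/(100D)$, and let $K_0$ be the least power of $2$ above $\eps^{-1/\kappa}$.

\smallskip
\emph{Step 1: calm points.} At a calm point, $|\ell|\leq2\eta$ on at least half of $B_1$. For every $A\subset B_1$ with $|A|\geq\frac18|B_1|$ one has
\[
 \int_A|v-v_1|^\gamma dv_1\geq c[v]^\gamma\qquad\text{for all }v\,.
\]
Taking for $A$ the set where $|\ell|\leq2\eta$ shows that $\nu\geq c[v]^\gamma$; clearly also $n\geq c$. The same inequality gives $\int_A\nu\,dv\geq cn$ for every such $A$. So, with a smaller $c$, we have $\nu\geq cn$ on $B_1$ outside a set of measure $\frac18|B_1|$.

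Suppose $z\in\RR$. By \eqref{hellinger}, the integral of $(\sqrt F-\sqrt\MM)^2$ over $\{\nu\geq cn\}$ is at most $C\eta^2$. By Chebyshev's inequality, $|\log(\MM/M)|\leq C\eta$ on a subset of $B_1$ of measure at least $\frac18|B_1|$. Hence $\MM=M_{\Uh}$ with $|\Uh|\leq C\eta$. The last bound in \eqref{regular} follows from \eqref{hellinger} and $\nu\geq c[v]^\gamma$. It implies $n\leq C+C\DD\leq C+C\eta^2n$, so $n\leq C$. This proves \eqref{regular}.

At a calm point outside $\RR$ we have $1+\nu_*\leq Cn\leq C\eta^{-2}\DD$. These points contribute $\lessapprox E$ to \eqref{perimeter}.

\smallskip
\emph{Step 2: other points with $n<K_0$.} Take $V=1$ and $\phi=\zeta\,\beta(\ell/\eta)$. The measure of $\{v\in B_1:|\ell|\geq\eta\}$ is $\lessapprox\min(1,\HH)$, so the integral of $1+\nu$ over this set is $\lessapprox\HH$. By \eqref{Qbound},
\[
 |T\phi|\lessapprox\One_{|\ell|\geq\eta}\big(\sqrt{\nu d}+d+r^{-1}\big)\,.
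\]
Thus \eqref{budget} and the Cauchy-Schwarz inequality give $\Lambda\lessapprox rE$.

Apply Lemma \ref{averaging} with $\lambda=\frac12|B_1|$ and $2^J=rK_0$, so that $J\leq CL$. Declare the resulting cubes to be obstacles. They satisfy $\sum\varrho_i^D\lessapprox rE$, and they cover the points that are not calm, except for a set of measure $\lessapprox rE/K_0$. Where $n<K_0$ we have $1+\nu_*\leq CK_0$. So the uncovered points with $n<K_0$ contribute $\lessapprox rE$ to \eqref{perimeter}.

\smallskip
\emph{Step 3: an alternative at very dense points.} Let $K\geq K_0$ be a power of $2$, and set $V=K^{2\kappa}$. We claim that at a point with $K\leq n<2K$, either
\begin{equation}\label{alt1}
 1+\nu_*\leq C(\DD+\eps\HH)\,,
\end{equation}
or
\begin{equation}\label{alt2}
 \big|\{v\in B_V:F\geq2\sqrt K\}\big|\geq K^{-2D\kappa}\,.
\end{equation}

Note that $K\leq C\HH$ and $K^{-\kappa}\leq\eps$. If $\HH\geq K^{1+\kappa}$, then $1+\nu_*\leq CK\leq C\eps\HH$, which is \eqref{alt1}. Next let $A'=\{v\in B_L:\MM\geq M/12\}$. If $v\in B_L\setminus A'$ and $|\ell|\leq1$, then $\MM\leq F/4$, and so $F\leq4(\sqrt F-\sqrt\MM)^2$. By \eqref{hellinger},
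\[
 \nu_*\leq C\DD+Cn|A'|\,.
\]
Thus \eqref{alt1} also holds if $|A'|\leq\eps$.

There remains the case $\HH<K^{1+\kappa}$ and $|A'|>\eps$. Then $\MM$ is a Maxwellian; call its parameters $\rho,u,\theta$. By the last assertion of Proposition \ref{coercive}, $\rho$ is comparable to $\int F\,dv$, and $F\geq\MM/4$ outside a set carrying at most $\frac1{25}$ of the mass of $\MM$. So there is a set $A''\subset\{|v-u|^2\leq4D\theta\}$ that carries half the mass of $\MM$ and on which $F\geq\MM/4$. Consequently
\[
 |A''|\geq c\,\theta^{D/2}\,,\qquad F\geq c\rho\,\theta^{-D/2}\ \text{ on }A''\,,\qquad\rho\,(|u|^2+\theta)\leq C\int[v]^2F\,dv\,.
\]
We have $\int[v]^2F\,dv\leq CK^{1+\kappa}$ by \eqref{young}, and $n^2\leq\int F\,dv\int[v]^2F\,dv$. Therefore
\[
 cK^{1-\kappa}\leq\rho\leq CK\,,\qquad|u|^2+\theta\leq CK^{2\kappa}\,.
\]
The set $A'$ lies in the ball about $u$ with squared radius $2\theta\big(\log(12\rho\theta^{-D/2})+\frac12L^2\big)$. If $\theta\leq K^{-2\kappa}$, this is at most $CK^{-2\kappa}\log^2K$, which would force $|A'|<K^{-\kappa}\leq\eps$. Hence $\theta>K^{-2\kappa}$. For small $\eps$ it follows that $A''\subset B_V$, that $|A''|\geq K^{-2D\kappa}$, and that $F\geq cK^{1-(D+1)\kappa}\geq2\sqrt K$ on $A''$. This is \eqref{alt2}.

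\smallskip
\emph{Step 4: covering the very dense points.} The points where \eqref{alt1} holds contribute $O(E)$ to \eqref{perimeter}. For the others take $\phi=\zeta\,\beta(F/\sqrt K)$ on $B_V$. The integral of $F$ over $\{F\geq\sqrt K\}$ is at most $\HH$. Hence $\|\phi\|_{L^1}\leq CK^{-1/2}r^2E$, and
\[
 \int_{B_V}\nu F\,\One_{\sqrt K\leq F\leq2\sqrt K}\,dv\leq CV(1+\HH)\min\big(\HH,V^D\sqrt K\big)\leq CV^{D+1}\sqrt K\,\HH\,.
\]
The derivative of $F\mapsto\beta(F/\sqrt K)$ is $O(K^{-1/2})$. So \eqref{Qbound} and \eqref{budget} give
\[
 \Lambda\leq CK^{-1/4}V^{(D+1)/2}\,rE\,.
\]
Apply Lemma \ref{averaging} with $\lambda=K^{-2D\kappa}$ and $2^J=K^2$. Then
\[
 \Theta\leq CK^{-\frac14+(7D+1)\kappa}(\log K)^5\,rE\leq CK^{-1/8}\,rE\,.
\]
Add the resulting cubes to the obstacles. The points with $K\leq n<2K$ that satisfy \eqref{alt2} and remain uncovered have measure at most $CK^{-2}r\Theta$. Since $1+\nu_*\leq CK$ there and $r\leq K$, they contribute at most $C\Theta$ to \eqref{perimeter}. Summing over $K$ completes the proof.
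\end{proof}

\begin{proof}[Proof of Lemma \ref{averaging}]
Let $f=\int\phi\,dv$ and $r_j=2^{-j}r$. Let $\hat\phi(\xi,v)$ be the Fourier transform in $z$, and put $\omega=|\xi\cdot(1,v)|$. Because $0\leq\phi\leq1$, we have $\|\phi\|_{L^2}^2\leq r\Lambda$ and
\[
 \|\phi(z+\tau(1,v),v)-\phi(z,v)\|_{L^2}^2\leq\tau\Lambda\qquad\text{for }\tau>0\,.
\]
Averaging over $\tau\in(0,r_k)$ and using Plancherel's theorem gives
\[
 \iint_{\omega\geq1/r_k}|\hat\phi|^2\,d\xi\,dv\leq Cr_k\Lambda\,.
\]
For $|\xi|\geq1/r_j$ and $0\leq k\leq j$, the set $\{v\in B_V:\omega<1/r_k\}$ has measure at most $CV^Dr_j/r_k$. Split $B_V$ into the $j+2$ regions cut out by the levels $\omega=1/r_0,\dots,1/r_j$, and apply the Cauchy-Schwarz inequality in each. We obtain
\[
 \int_{|\xi|\geq1/r_j}|\hat f|^2d\xi\leq CV^DJ^2r_j\Lambda\qquad(0\leq j\leq J)\,.
\]
Also $\|f\|_{L^2}^2\leq CV^Dr\Lambda$. Let $f_j$ be the average of $f$ over the dyadic cubes of side $r_j$. Summing over dyadic ranges of $|\xi|$, we find
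\[
 \|f-f_j\|_{L^2}^2\leq C\int\min(1,r_j^2|\xi|^2)\,|\hat f|^2d\xi\leq CV^DJ^2r_j\Lambda\,.
\]

Now write $f=f_0+\sum_{j=1}^J(f_j-f_{j-1})+(f-f_J)$. Where $f\geq\lambda$, one of these $J+2$ terms has modulus at least $\lambda/(J+2)$. For the term of index $j$, this happens on a union of dyadic cubes of side $r_j$ whose total volume is at most $Cr_j\Theta/J$. The $D$-th powers of their sides thus sum to at most $C\Theta/J$. For the last term it happens on a set of measure at most $Cr_J\Theta$.
\end{proof}

\section{Coercivity of the Dissipation Rate}

In this section we prove Proposition \ref{coercive}. We follow the scheme of Bianchi and Egnell \cite{BE}, which combines a linearized estimate near the equilibria with a compactness argument away from them.

Let $\Pi$ be the operator that averages a function of $(v,v_1)$ over the collision sphere:
\[
 (\Pi\Psi)(v,v_1)=\int\Psi(v',v_1')\,d\sigma\,.
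\]
It is an orthogonal projection for the norm $\|\Psi\|_\gamma^2=\iint|v-v_1|^\gamma\Psi^2\,dv\,dv_1$. Put
\[
 \Psi=\sqrt{FF_1}\,,\qquad\DD_0=\|\Psi-\Pi\Psi\|_\gamma^2\,.
\]
Convolution with $b$ on $\mathbb S^{D-1}$ is a compact self-adjoint Markov operator. Since $b>0$, it fixes only the constants, so it has a spectral gap. Applying this on each collision sphere gives $\DD_0\leq C\DD$. It therefore suffices to prove \eqref{hellinger} with $\DD_0$ in place of $\DD$. That statement is invariant under multiplication of $F$ by a constant, and under translations and dilations of $v$.

Say that $F$ is \emph{$\eta_0$-close to equilibrium} if $\|\sqrt F-\sqrt\MM\|_{L^2}\leq\eta_0\|\sqrt\MM\|_{L^2}$ for some Maxwellian $\MM$.

\begin{Lem}\label{compact}
For every $\eta_0>0$ there is $c>0$ such that every $F\geq0$ with $\int[v]^2F\,dv<\infty$ and $\DD_0<c\int\nu F\,dv$ is $\eta_0$-close to equilibrium.
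\end{Lem}

\begin{proof}[Proof of Proposition \ref{coercive}]
Let $\eta_0\leq\frac1{20}$ be small. If $F$ is not $\eta_0$-close to equilibrium, Lemma \ref{compact} shows that $\MM=0$ works. Otherwise let $\MM$ minimize $\|\sqrt F-\sqrt\MM\|_{L^2}$ among Maxwellians. The minimum is attained, because the competitors have parameters in a compact set. By invariance we may assume $\MM=M$. Then $k=\sqrt F-\sqrt M$ satisfies $\|k\|_{L^2}\leq2\eta_0$ and $\int k\sqrt M\,\psi\,dv=0$. Write
\[
 \Psi=\sqrt{MM_1}+\big(k\sqrt{M_1}+\sqrt M\,k_1\big)+kk_1\,.
\]
The first term is fixed by $\Pi$. For the second we use the classical coercivity of the linearized collision operator with kernel $|v-v_1|^\gamma$ (see \cite{Mo}). It states that for $k$ orthogonal to $\sqrt M\,\psi$,
\[
 \big\|(1-\Pi)\big(k\sqrt{M_1}+\sqrt M\,k_1\big)\big\|_\gamma^2\geq c\int[v]^\gamma k^2dv\,.
\]
For the third, $|v-v_1|^\gamma\leq[v]^\gamma+[v_1]^\gamma$ gives
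\[
 \|kk_1\|_\gamma^2\leq8\eta_0^2\int[v]^\gamma k^2dv\,.
\]
For small $\eta_0$ it follows that $\int[v]^\gamma k^2dv\leq C\DD_0$. Finally, $F\leq2M+2k^2$ implies
\[
 \int\nu k^2dv\leq C\int[v]^\gamma k^2dv+2\|kk_1\|_\gamma^2\leq C\DD_0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Let $F_j$ be a sequence with $\DD_0(F_j)=o\big(\int\nu_jF_j\,dv\big)$. We show that, after normalization, a subsequence converges in $L^1$ to a Maxwellian. This implies the lemma.

Fix a small $c_1>0$. By invariance we may assume that $F_j$ has mass $1$, that $B_1$ carries mass $1-c_1$, and that no ball of radius $1$ carries more.

\smallskip
\emph{Step 1: tightness.} Put $x_j(\lambda)=\int_{|v|\geq\lambda}|v|^\gamma F_j\,dv$. If $\lambda\geq2$, a collision sphere that meets $\{|v|\geq\lambda,\ |v_1|\leq1\}$ has radius at least $\lambda/4$. So for a constant $c_2\in(0,\frac12]$ depending only on $D$, the set $A=\{|v|,|v_1|\geq c_2\lambda\}$ fills at least half of that sphere. On such a sphere,
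\[
 \Pi(\Psi^2)\leq C\,\Pi\big((\Psi-\Pi\Psi)^2\big)+C\,\Pi(\One_A\Psi^2)\,.
\]
Integrate over these spheres with the weight $|v-v_1|^\gamma$. For $\lambda\geq1/c_2$ we get
\[
 x_j(\lambda)\leq C\DD_0(F_j)+Cc_1\,x_j(c_2\lambda)\,,
\]
with $C$ independent of $c_1\leq\frac12$. Fix $c_1$ so that $Cc_1\leq\frac12$. Since $x_j(1)\leq x_j(1/c_2)+C$, it follows that $x_j(1)\leq C+C\DD_0(F_j)$. Now $\int\nu_jF_j\,dv\leq2+2x_j(1)$, so $\DD_0(F_j)\to0$ and $x_j(1)$ is bounded. Iterating the last display gives $\limsup_jx_j(c_2^{-i})\leq C2^{-i}$. Hence a subsequence of $F_j$ converges narrowly to a probability measure $f$. By the normalization, $f$ is not a Dirac mass.

\smallskip
\emph{Step 2: absence of atoms.} By the Cauchy-Schwarz inequality, $\DD_0(F_j)\to0$ implies that for every $\lambda>0$
\begin{equation}\label{TV}
 F_j\otimes F_j-\Pi(F_j\otimes F_j)\to0\quad\text{in }L^1(\{|v-v_1|\geq\lambda\})\,.
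\end{equation}
The operator $\Pi$ preserves continuity. So the measures $f\otimes f$ and $\Pi(f\otimes f)$ agree off the diagonal. The latter gives no mass to any set $\{v=v_0,\ v_1\neq v_0\}$. An atom of $f$ of mass $p$ must therefore satisfy $p(1-p)=0$, and so $f$ has no atoms. Then $f\otimes f$ does not charge the diagonal, and \eqref{TV} holds in $L^1(\R^{2D})$.

\smallskip
\emph{Step 3: strong convergence.} We use the smoothing of the iterated gain term, as in \cite{Ab}. For probability measures $f_1,f_2$, let $Q^+(f_1,f_2)$ be the law of $v'$ when $v$, $v_1$, $\sigma$ are independent with laws $f_1$, $f_2$, $d\sigma$. Taking a marginal in \eqref{TV} gives $F_j-Q^+(F_j,F_j)\to0$ in $L^1$. Hence
\[
 F_j-Q^+\big(Q^+(F_j,F_j),F_j\big)\to0\quad\text{in }L^1\,.
\]
The iterated term is the integral against $F_j^{\otimes3}$ of the law $\pi_{v_1,v_2,v_3}$ of
\[
 \tfrac12(\bar v+v_3)+\tfrac12|\bar v-v_3|\sigma'\,,\qquad\bar v=\tfrac12(v_1+v_2)+\tfrac12|v_1-v_2|\sigma\,,
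\]
where $\sigma,\sigma'$ are independent and uniform.

Suppose $v_1\neq v_2$ and $\bar v\neq v_3$. Variations of $\sigma'$ span $(\sigma')^\perp$. Variations of $\sigma$ supply the remaining direction, unless $\sigma'+(\bar v-v_3)/|\bar v-v_3|$ is parallel to $\sigma$. So this map of $(\sigma,\sigma')$ is a submersion outside a closed null set. Off that set it depends continuously on $(v_1,v_2,v_3)$, locally in $C^1$. By a local change of variables, $\pi_{v_1,v_2,v_3}$ has a density, which depends continuously in $L^1$ on $(v_1,v_2,v_3)$ as long as $v_1\neq v_2$.

The set $\{v_1=v_2\}$ is null for $f^{\otimes3}$. Narrow convergence of $F_j^{\otimes3}$ therefore implies that the iterated term converges in $L^1$. So $F_j\to f$ in $L^1$, and $f\otimes f=\Pi(f\otimes f)$. This is Boltzmann's functional equation $ff_1=f'f_1'$, whose nonzero, nonnegative, integrable solutions are the Maxwellians.
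\end{proof}

\end{document}
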